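\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Prim{\operatorname{Prim}}
\def\Orc{\operatorname{Orc}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Inner derivations and the motion groups]{Norms of inner derivations for multiplier algebras of motion group $C^*$-algebras: a direct proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.} Let $G_N=\R^N\rtimes SO(N)$, where $N\geq3$. Archbold, Kaniuth and Somerset proved that the derivation constants of the multiplier algebra of $C^*(G_N)$ are
$$K(M(C^*(G_N)))=K_s(M(C^*(G_N)))=\frac12\left\lceil\frac N2\right\rceil.$$
We give a short proof which treats all $N$ together and needs no analysis of ideal spaces. The lower bound comes from a single diagonal multiplier. The upper bound comes from a formula for a central element close to a given multiplier.

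\bigskip

\section{Introduction.}

Let $B$ be a $C^*$-algebra with centre $Z(B)$ and, for $a\in B$, let $D(a,B)$ be the inner derivation $b\mapsto ab-ba$. Its norm is at most twice the distance $d(a,Z(B))$. The constant $K(B)\in[0,\infty]$ is the best constant in the reverse estimate
$$d(a,Z(B))\leq K(B)\,\Vert D(a,B)\Vert\qquad(a\in B),$$
and $K_s(B)\leq K(B)$ is the best constant for self-adjoint $a$ \cite{RJA,KLR}. Stampfli showed that $K(B(\cH))=\frac12$ when $\dim\cH>1$ \cite{Stam}. For unital non-commutative $B$, Somerset identified $2K_s(B)$ with the connecting order $\Orc(B)$, an invariant of the primitive ideal space $\Prim(B)$ \cite{Som}.

\medskip

The case $B=M(A)$, where $A$ is non-unital, was studied by Archbold, Kaniuth and Somerset in \cite{AKSI,AKSII}. The main theorem of the second paper \cite[Theorems 6.2, 6.3, 8.2 and 8.3]{AKSII} concerns the motion groups $G_N=\R^N\rtimes SO(N)$. It states that, for $A=C^*(G_N)$ and $N\geq3$,
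$$K(M(A))=K_s(M(A))=\frac12\Orc(M(A))=\frac12\left\lceil\frac N2\right\rceil.$$
Their proof, which is the only earlier one known to us, transfers information from the unitary dual of $G_N$ to the much larger space $\Prim(M(A))$. It uses Glimm ideals, limits of minimal primal ideals and separation by chains of closed sets. Two general upper bounds and two general lower bounds are then combined in four ways, according to the value of $N$ modulo $4$.

\medskip

Here we compute the constants by working with the multipliers themselves. We quote three classical results, all stated in Section 2: Stampfli's formula, the description of a crossed product by a compact group, and the branching rule for $SO(N)$. Somerset's theorem enters only at the end, to read off $\Orc(M(A))$ from $K_s(M(A))$. We neither use nor reprove the results of \cite{AKSI,AKSII} on general $C^*$-algebras.

In Section 3, a multiplier is described as a family of operator-valued functions on $[0,\infty)$, whose values at $0$ are tied together by the branching graph of $SO(N-1)\subseteq SO(N)$. If $r$ is the rank of $SO(N-1)$, this graph has a sequence of vertices $v_m$ such that each irreducible representation of $SO(N-1)$ is joined to $v_m$ in $r$ steps for all large $m$. In Section 4, we write down a multiplier which shows that $K_s(M(A))\geq\frac{r+1}{2}$. In Section 5, we approximate each function of the family by one of its diagonal matrix coefficients, and translate these coefficients so that they agree at $0$. For a derivation of norm one, the approximation costs at most $1$ and the translation essentially at most $\frac{r-1}{2}$. Hence $K(M(A))\leq\frac{r+1}{2}=\frac12\lceil N/2\rceil$.

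\medskip

Several of the ideas come from earlier work. The walk in Lemma~\ref{walk} is a uniform version of the walks in \cite[Sections 6 and 8]{AKSII}, and the counting of non-zero entries in Section 4 underlies \cite[Propositions 3.2 and 8.1]{AKSII}. The jump in the spectrum of our test element is a concrete form of \cite[Theorem 2.2]{AKSI}, as used in \cite[Lemma 7.5]{AKSII}. Nearest scalars are compared along a walk, at a cost of $\frac12$ for each comparison, in \cite[Theorem 5.2]{AKSII}, which builds on \cite{Some}. Normalising an operator by subtracting a diagonal coefficient is a familiar device. What we add is the observation that, in a concrete model of $M(A)$, these ideas produce the extremal element and the central approximants directly.

\section{Preliminaries.}

We identify scalars with multiples of the identity operator. Stampfli's formula \cite[Theorem 4]{Stam} states that, for a bounded operator $T$ on a Hilbert space $\cH$,
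\begin{equation}\label{stampfli}
\Vert D(T,B(\cH))\Vert=2\,d(T,\C)=2\min_{c\in\C}\Vert T-c\Vert.
\end{equation}

Next, let a compact group $L$ act on a locally compact Hausdorff space $X$. Let $\rho$ be the right regular representation of $L$, and let $\cK$ be the algebra of compact operators on $L^2(L)$. Then
\begin{equation}\label{crossed}
C_0(X)\rtimes L\cong\{F\in C_0(X,\cK): F(gx)=\rho(g)F(x)\rho(g)^*\ \ (g\in L,\ x\in X)\}
\end{equation}
(see \cite{Evans} or \cite[Theorem 2.10]{EE}).

\medskip

From now on, $N\geq3$, $A=C^*(G_N)$ and
$$r=\left\lfloor\frac{N-1}{2}\right\rfloor=\left\lceil\frac N2\right\rceil-1\geq1.$$
We regard $SO(N-1)$ as the stabiliser in $SO(N)$ of $u=(1,0,\ldots,0)\in\R^N$. The letters $\pi$ and $\sigma$ always denote elements of the unitary duals $SO(N)^\wedge$ and $SO(N-1)^\wedge$ respectively.

An irreducible representation of $SO(n)$ is identified with its signature $(x_1,\ldots,x_k)\in\Z^k$, where $k=\lfloor n/2\rfloor$. The signatures are the tuples with $x_1\geq\ldots\geq x_k\geq0$ if $n$ is odd, and those with $x_1\geq\ldots\geq x_{k-1}\geq|x_k|$ if $n$ is even (there is no condition if $n=2$). We extend every signature by an infinite string of zeros. The branching rule \cite[Theorem 9.16]{Knapp} then has the same form for both parities of $N$: the restriction $\pi|_{SO(N-1)}$ is multiplicity-free, and it contains $\sigma$ if and only if
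\begin{equation}\label{branch}
|\pi_1|\geq|\sigma_1|\geq|\pi_2|\geq|\sigma_2|\geq\ldots.
\end{equation}
In this case we write $\sigma\prec\pi$. Observe that a non-increasing sequence of non-negative integers with at most $r$ non-zero terms is a signature for both $SO(N)$ and $SO(N-1)$.

\medskip

Finally, for a $C^*$-algebra $B$, join two points of $\Prim(B)$ by an edge if they do not have disjoint neighbourhoods. Then $\Orc(B)$ is the supremum of the diameters of the components of this graph, a single point being given diameter $1$. If $B$ is unital and non-commutative then, by \cite[Theorem 4.4]{Som},
\begin{equation}\label{orc}
K_s(B)=\tfrac12\Orc(B).
\end{equation}

\section{The branching graph and the structure of $M(A)$.}

In this section we describe $M(A)$, its centre and the norms of its inner derivations. Let $\Gamma$ be the bipartite graph on the disjoint union of $SO(N-1)^\wedge$ and $SO(N)^\wedge$ in which $\sigma$ is adjacent to $\pi$ when $\sigma\prec\pi$. For an integer $m\geq0$, let
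$$v_m=(\underbrace{m,\ldots,m}_{\lceil r/2\rceil},0,0,\ldots),$$
regarded as a vertex in $SO(N-1)^\wedge$ if $r$ is even and in $SO(N)^\wedge$ if $r$ is odd.

\begin{lemma}\label{walk}
Let $\sigma\in SO(N-1)^\wedge$. For every $m\geq|\sigma_1|$ there is a walk of length $r$ in $\Gamma$ from $\sigma$ to $v_m$. Furthermore, $\Gamma$ is connected and $\sigma$ has infinitely many neighbours.
\end{lemma}

\begin{proof}
For $0\leq j\leq r$, set
$$x^{(j)}=(\underbrace{m,\ldots,m}_{\lceil j/2\rceil},\sigma_1,\ldots,\sigma_{r-j},0,0,\ldots),$$
so that $x^{(0)}=\sigma$ and $x^{(r)}=v_m$. For $j\geq1$, this sequence is non-negative and non-increasing and has at most $r$ non-zero terms. We may therefore regard $x^{(j)}$ as a vertex in $SO(N-1)^\wedge$ for even $j$ and in $SO(N)^\wedge$ for odd $j$.

Let $j<r$, and interleave the terms of $x^{(j)}$ and $x^{(j+1)}$, starting with the sequence that belongs to $SO(N)^\wedge$. For either parity of $j$, the result is
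$$\underbrace{m,\ldots,m}_{j+1},\ \sigma_1,\sigma_1,\ \ldots,\ \sigma_{r-j-1},\sigma_{r-j-1},\ \sigma_{r-j},\ 0,0,\ldots.$$
The absolute values are non-increasing, so $x^{(j)}$ and $x^{(j+1)}$ are adjacent by \eqref{branch}.

Any two vertices in $SO(N-1)^\wedge$ are thus joined through some $v_m$, and every $\pi$ has a neighbour, so $\Gamma$ is connected. The neighbours $x^{(1)}$ of $\sigma$ are distinct for distinct $m$.
\end{proof}

Let $\rho$ be the right regular representation of $SO(N)$, and consider the commutants
$$R_0=\rho(SO(N))',\qquad R_t=\rho(SO(N-1))'\quad(t>0).$$
The Fourier transform on $\R^N$ gives $A\cong C_0(\R^N)\rtimes SO(N)$, the action being by rotation. Applying \eqref{crossed} and setting $f(t)=F(tu)$, we may make the identification
$$A=\{f\in C_0([0,\infty),\cK): f(t)\in R_t\ \hbox{ for all }t\geq0\}$$
(cf. \cite[Example 2.5 and Proposition 2.7]{EE}; another description of $A$ by operator fields is given in \cite{AEL}). Indeed, any such $f$ comes from the well-defined function $F(tgu)=\rho(g)f(t)\rho(g)^*$. This is continuous because the proper surjection $(g,t)\mapsto tgu$ is a quotient map.

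Write $V_\pi$ and $W_\sigma$ for the spaces of $\pi$ and $\sigma$. By the Peter--Weyl theorem, $L^2(SO(N))=\bigoplus_\pi E_\pi\otimes V_\pi$ and $\rho=\bigoplus_\pi1\otimes\pi$, where $0<\dim E_\pi<\infty$. Since $V_\pi=\bigoplus_{\sigma\prec\pi}W_\sigma$, regrouping gives
$$L^2(SO(N))=\bigoplus_\sigma\cH_\sigma\otimes W_\sigma,\qquad\hbox{where}\quad\cH_\sigma=\bigoplus_{\pi\succ\sigma}E_\pi.$$
By Schur's lemma, $R_t$ $(t>0)$ consists of the bounded operators $\bigoplus_\sigma T_\sigma\otimes1$ with $T_\sigma\in B(\cH_\sigma)$. Its subalgebra $R_0$ consists of the bounded operators $\bigoplus_\pi T[\pi]\otimes1$ with $T[\pi]\in B(E_\pi)$, and for these $T_\sigma=\bigoplus_{\pi\succ\sigma}T[\pi]$.

The next result is a routine variant of the description of $M(C_0(X,\cK))$ in \cite[Corollary 3.4]{APT}.

\begin{prop}\label{model}
$M(A)$ is the algebra of all uniformly bounded families $a=(a_\sigma)$ of $*$-strongly continuous functions $a_\sigma:[0,\infty)\to B(\cH_\sigma)$ for which there exist operators $a[\pi]\in B(E_\pi)$ such that
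\begin{equation}\label{glue}
a_\sigma(0)=\bigoplus_{\pi\succ\sigma}a[\pi]\qquad(\sigma\in SO(N-1)^\wedge).
\end{equation}
The operations are pointwise and $\Vert a\Vert=\sup_{\sigma,t}\Vert a_\sigma(t)\Vert$.
\end{prop}

\begin{proof}
By the description of $R_t$, these families form the $C^*$-algebra $B$ of all bounded, $*$-strongly continuous functions $a$ on $[0,\infty)$ with $a(t)\in R_t$ for all $t$. The product of such a function and a norm-continuous $\cK$-valued function, in either order, is norm-continuous. Thus $A$ is an ideal of $B$.

Let $P_\pi\in R_0$ be the finite-rank projection onto $E_\pi\otimes V_\pi$, and define $f_\pi\in A$ by $f_\pi(t)=e^{-t}P_\pi$. Since $\sum_\pi P_\pi=1$ strongly, the ideal $A$ is essential in $B$, and so $B\subseteq M(A)$. For the same reason, evaluation at $t$ is a non-degenerate representation of $A$. It therefore extends to a representation $\varepsilon_t$ of $M(A)$ with values in the von Neumann algebra $R_t$.

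Given $b\in M(A)$, set $a(t)=\varepsilon_t(b)$. Then $a$ is bounded, and
$$a(t)P_\pi=e^t(bf_\pi)(t)\qquad\hbox{and}\qquad a(t)^*P_\pi=e^t(b^*f_\pi)(t)$$
are continuous in $t$ for every $\pi$. Hence $a\in B$. Since $af=bf$ for all $f\in A$, we have $b=a$.
\end{proof}

\begin{lemma}\label{norm}
\begin{enumerate}
\item[{\rm (i)}] For $a\in M(A)$,
$$\Vert D(a,M(A))\Vert=2\sup\{d(a_\sigma(t),\C):\sigma\in SO(N-1)^\wedge,\ t\geq0\}.$$
\item[{\rm (ii)}] $Z(M(A))$ consists of the uniformly bounded families $(z_\sigma)$ of continuous scalar functions on $[0,\infty)$ for which $z_\sigma(0)$ is independent of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality $\leq$ holds because commutators are computed pointwise. For the converse, fix $\sigma$, a contraction $T\in B(\cH_\sigma)$ and $t>0$. The family whose $\sigma$-component is $s\mapsto\min\{s/t,1\}T$, and whose other components are zero, is a contraction in $M(A)$. Hence
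$$\Vert a_\sigma(t)T-Ta_\sigma(t)\Vert\leq\Vert D(a,M(A))\Vert.$$
Taking the strong limit as $t\to0$, we obtain the same inequality for $t=0$. Now apply \eqref{stampfli}.

(ii) By (i), an element $z\in M(A)$ is central if and only if every $z_\sigma(t)$ is a scalar. In that case \eqref{glue} shows that $z_\sigma(0)$ and $z[\pi]$ are the same scalar whenever $\sigma\prec\pi$. Since $\Gamma$ is connected, $z_\sigma(0)$ is independent of $\sigma$. Conversely, a family of the stated form satisfies \eqref{glue} and so is a central element of $M(A)$.
\end{proof}

\section{A lower bound for $K_s(M(A))$.}

We now construct a self-adjoint multiplier whose spectrum climbs from $0$ to $r$ across the graph $\Gamma$, and then jumps to $r+1$ along one of the half-lines.

\begin{prop}\label{lower}
$K_s(M(A))\geq\frac{r+1}{2}$.
\end{prop}

\begin{proof}
For a signature $x$, let $\ell(x)$ be the number of non-zero terms among $x_1,\ldots,x_r$. If $\sigma\prec\pi$ then, by \eqref{branch}, $\sigma_i\neq0$ implies $\pi_i\neq0$, and $\pi_{i+1}\neq0$ implies $\sigma_i\neq0$. Hence
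\begin{equation}\label{length}
\ell(\sigma)\leq\ell(\pi)\leq\min\{\ell(\sigma)+1,\,r\}.
\end{equation}
Let $\tau\in SO(N-1)^\wedge$ be given by $\tau_1=\ldots=\tau_r=1$. By Lemma~\ref{walk}, $\cH_\tau$ has an infinite orthonormal basis $(e_n)_{n\geq1}$. Set $a[\pi]=\ell(\pi)1_{E_\pi}$ and, for $t\geq0$, define
$$a_\sigma(t)=\bigoplus_{\pi\succ\sigma}a[\pi]\quad(\sigma\neq\tau),\qquad\quad a_\tau(t)e_n=(r+\tanh(nt))\,e_n\quad(n\geq1).$$
These functions are self-adjoint, uniformly bounded and strongly continuous. By \eqref{length}, $\ell(\pi)=r$ for all $\pi\succ\tau$, so \eqref{glue} holds for $\tau$ as well as for $\sigma\neq\tau$. Thus $a=a^*\in M(A)$. For all $\sigma$ and $t$, the spectrum of $a_\sigma(t)$ lies in $[\ell(\sigma),\ell(\sigma)+1]$. Hence $\Vert D(a,M(A))\Vert\leq1$ by Lemma~\ref{norm}(i).

Let $z\in Z(M(A))$ and let $\lambda$ be the common value of the $z_\sigma(0)$. Since $a[\pi]=0$ for the trivial representation $\pi$, we have $\Vert a-z\Vert\geq|\lambda|$. For every $t>0$, the spectrum of $a_\tau(t)$ contains $r+1$, and so $\Vert a-z\Vert\geq|r+1-z_\tau(t)|$. Letting $t\to0$ and adding the two estimates, we obtain
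$$2\Vert a-z\Vert\geq|\lambda|+|r+1-\lambda|\geq r+1.$$
Thus $d(a,Z(M(A)))\geq\frac{r+1}{2}$.
\end{proof}

\section{The value of $K(M(A))$.}

It remains to approximate an arbitrary multiplier $a$ by a central one. The scalar nearest to $a_\sigma(t)$ need not depend continuously on $t$, so we replace it by a diagonal matrix coefficient, which does.

\begin{prop}\label{upper}
$K(M(A))\leq\frac{r+1}{2}$.
\end{prop}

\begin{proof}
Let $a\in M(A)$ with $\Vert D(a,M(A))\Vert\leq1$, and let $\epsilon>0$. It is enough to find $z\in Z(M(A))$ with $\Vert a-z\Vert\leq\frac{r+1}{2}+\epsilon$.

By Lemma~\ref{norm}(i), there are scalars $c_\sigma(t)$ such that $\Vert a_\sigma(t)-c_\sigma(t)\Vert\leq\frac12$ for all $\sigma$ and all $t\geq0$. Fix a unit vector $\xi_\pi$ in each $E_\pi$. For $\sigma\prec\pi$, the function
$$w_{\sigma,\pi}(t)=\langle a_\sigma(t)\xi_\pi,\xi_\pi\rangle\qquad(t\geq0)$$
is continuous and bounded by $\Vert a\Vert$. It satisfies
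\begin{equation}\label{coeff}
|w_{\sigma,\pi}(t)-c_\sigma(t)|\leq\tfrac12\qquad\hbox{and hence}\qquad\Vert a_\sigma(t)-w_{\sigma,\pi}(t)\Vert\leq1.
\end{equation}

Define a function $\varphi$ on the vertices of $\Gamma$ by
$$\varphi(\sigma)=c_\sigma(0),\qquad\varphi(\pi)=\langle a[\pi]\xi_\pi,\xi_\pi\rangle.$$
By \eqref{glue}, $\varphi(\pi)=w_{\sigma,\pi}(0)$ whenever $\sigma\prec\pi$. So \eqref{coeff} shows that $\varphi$ changes by at most $\frac12$ along each edge of $\Gamma$. Since $|\varphi|\leq\Vert a\Vert+\frac12$, the sequence $(\varphi(v_m))$ has a subsequence converging to some $\lambda\in\C$.

For each $\sigma$, choose $m\geq|\sigma_1|$ with $|\varphi(v_m)-\lambda|<\epsilon$. By Lemma~\ref{walk}, some neighbour $\pi$ of $\sigma$ is joined to $v_m$ by a walk of length $r-1$. Hence
$$|\varphi(\pi)-\lambda|\leq\frac{r-1}{2}+\epsilon.$$
With this choice of $\pi$, set
$$z_\sigma(t)=w_{\sigma,\pi}(t)-\varphi(\pi)+\lambda\qquad(t\geq0).$$
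The functions $z_\sigma$ are continuous and uniformly bounded, and $z_\sigma(0)=\lambda$ for every $\sigma$. Thus $z=(z_\sigma)\in Z(M(A))$ by Lemma~\ref{norm}(ii). Finally, by \eqref{coeff},
$$\Vert a_\sigma(t)-z_\sigma(t)\Vert\leq1+\frac{r-1}{2}+\epsilon=\frac{r+1}{2}+\epsilon$$
for all $\sigma$ and $t$.
\end{proof}

\begin{thm}\label{main}
Let $A=C^*(G_N)$, where $N\geq3$. Then
$$K(M(A))=K_s(M(A))=\frac12\Orc(M(A))=\frac12\left\lceil\frac N2\right\rceil.$$
\end{thm}

\begin{proof}
Propositions \ref{lower} and \ref{upper} give
$$\frac{r+1}{2}\leq K_s(M(A))\leq K(M(A))\leq\frac{r+1}{2},$$
and $r+1=\lceil N/2\rceil$. The value of $\Orc(M(A))$ now follows from \eqref{orc}.
\end{proof}

The proof also explains why $N=2$ is exceptional. In that case $r=0$, and the cost of passing to a matrix coefficient already exceeds $\frac{r+1}{2}$. The graph $\Gamma$ is a star centred at the only $\sigma$, we have $\cH_\sigma=\ell^2(\Z)$, and \eqref{glue} says that $a_\sigma(0)$ is diagonal. Proposition~\ref{model} and Lemma~\ref{norm} hold with the same proofs. Each $w_{\sigma,\pi}$ is now central, so \eqref{coeff} gives $K(M(C^*(G_2)))\leq1$. On the other hand, define a self-adjoint multiplier by $a_\sigma(t)e_n=\tanh(|n|(t-1))e_n$ $(n\in\Z)$. The spectrum of $a_\sigma(t)$ lies in $[-1,0]$ for $t\leq1$ and in $[0,1]$ for $t\geq1$, so the derivation has norm at most $1$. The spectrum contains $-1$ for $t<1$ and $1$ for $t>1$, so $\Vert a-z\Vert\geq|z_\sigma(1)\pm1|$ for every central $z$, and hence $\Vert a-z\Vert\geq1$. This recovers the value $K(M(C^*(G_2)))=K_s(M(C^*(G_2)))=1$ found in \cite{AKSI}.

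\begin{thebibliography}{99}

\bibitem{AEL} F. Abdelmoula, M. Elloumi and J. Ludwig, The $C^*$-algebra of the motion group $SO(n)\ltimes\R^n$, \emph{Bull. Sci. Math.} 135 (2011), 166--177.

\bibitem{APT} C. A. Akemann, G. K. Pedersen and J. Tomiyama, Multipliers of $C^*$-algebras, \emph{J. Funct. Anal.} 13 (1973), 277--301.

\bibitem{RJA} R. J. Archbold, On the norm of an inner derivation of a $C^*$-algebra, \emph{Math. Proc. Cambridge Philos. Soc.} 84 (1978), 273--291.

\bibitem{AKSI} R. J. Archbold, E. Kaniuth and D. W. B. Somerset, Norms of inner derivations for multiplier algebras of $C^*$-algebras and group $C^*$-algebras, \emph{J. Funct. Anal.} 262 (2012), 2050--2073.

\bibitem{AKSII} R. J. Archbold, E. Kaniuth and D. W. B. Somerset, Norms of inner derivations for multiplier algebras of $C^*$-algebras and group $C^*$-algebras, II, \emph{Adv. Math.} 280 (2015), 225--255. Numbering as in arXiv:1504.07030.

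\bibitem{EE} S. Echterhoff and H. Emerson, Structure and $K$-theory of crossed products by proper actions, \emph{Expo. Math.} 29 (2011), 300--344. Numbering as in arXiv:1012.5214.

\bibitem{Evans} B. D. Evans, $C^*$-bundles and compact transformation groups, \emph{Mem. Amer. Math. Soc.} 39 (1982), no. 269.

\bibitem{KLR} R. V. Kadison, E. C. Lance and J. R. Ringrose, Derivations and automorphisms of operator algebras, II, \emph{J. Funct. Anal.} 1 (1967), 204--221.

\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{Som} D. W. B. Somerset, The inner derivations and the primitive ideal space of a $C^*$-algebra, \emph{J. Operator Theory} 29 (1993), 307--321.

\bibitem{Some} D. W. B. Somerset, Inner derivations and primal ideals of $C^*$-algebras, \emph{J. London Math. Soc.} (2) 50 (1994), 568--580.

\bibitem{Stam} J. G. Stampfli, The norm of a derivation, \emph{Pacific J. Math.} 33 (1970), 737--747.

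\end{thebibliography}

\end{document}
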